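\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIII}{Theorem III}
\newtheorem*{thmIV}{Theorem IV}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathfrak X}
\newcommand{\M}{\mathcal M}
\newcommand{\Ca}{\mathcal C}
\newcommand{\ii}{\mathrm i}
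\newcommand{\bp}{\mathbf p}
\DeclareMathOperator{\RES}{Res}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\const}{const}

\begin{document}

\title{The structure of Giambelli compatible point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Fyodorov--Strahov identity for averaged ratios of
characteristic polynomials implies, with no further assumption, a
determinantal formula for the correlation measures. We also describe its
solutions. For $N$ points they are the polynomial ensembles, up to
nonrandom points, and in the Laguerre--P\'olya class they are the limits
of polynomial ensembles. There are parallel results for partitions and
for the Thoma cone.

Giambelli compatibility is equivalent to the identity under a Carleman
condition, which is sharp on the scale of stretched exponential tails.
The conjecture of Bufetov and Lazag that Giambelli compatible processes
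are determinantal is false as stated, and we prove two corrected forms
of it.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the converse to an identity of random
matrix theory. For a function $f$ put
$$
k_f(u,v)=\frac1{u-v}\,\frac{f(u)}{f(v)}.
$$
Fyodorov and Strahov \cite{FS} showed that if $1/f$ is the characteristic
polynomial of a Gaussian Hermitian matrix, then
\begin{equation}\label{FS}
\left\langle\det[k_f(u_i,v_j)]_{i,j=1}^d\right\rangle
=\det\left[\langle k_f(u_i,v_j)\rangle\right]_{i,j=1}^d,
\qquad d=1,2,\dots
\end{equation}
Borodin, Olshanski and Strahov \cite{BOS} found that, as an identity of
formal series, \eqref{FS} is equivalent to the averaged Giambelli formula
for Schur functions,
\begin{equation}\label{G}
\langle s_{(p_1,\dots,p_d\mid q_1,\dots,q_d)}\rangle
=\det[\langle s_{(p_i\mid q_j)}\rangle]_{i,j=1}^d .
\end{equation}
They called a point process satisfying \eqref{G} \emph{Giambelli
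compatible}, and established this property for orthogonal polynomial
ensembles, for the $z$-measures on partitions, and for the spectral
$z$-measures on the Thoma cone. Their main theorem derives from it the
determinantal formula for the correlation functions of the $z$-measures.
The derivation uses an explicit expression for $\langle f(u)/f(v)\rangle$,
and in the spectral case it is only outlined. For finite ensembles see
also \cite{BS}, \cite{DF}.

The list of examples has since grown. Chhaibi, Najnudel and Nikeghbali
\cite{CNN} obtained \eqref{FS} for the sine process. Akemann, Strahov and
W\"urfel \cite{ASW} proved it for polynomial ensembles. Bufetov and Lazag
\cite{BL} proved it for rigid determinantal processes with an integrable
projection kernel, and conjectured that Giambelli compatible processes
are always determinantal. These results start from a known process and
arrive at the identity. We start from the identity and determine the
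process. The results fall into four groups.

\subsection*{a) Correlation measures}
Let $\X_+$ and $\X_-$ be disjoint open subsets of $\R$, and let
$\X=\X_+\cup\X_-$. Let $f$ be a random meromorphic function on
$U=(\C\setminus\R)\cup\X$ such that $f(\bar z)=\overline{f(z)}$, all its
poles lie in $\X_+$, and all its zeros lie in $\X_-$. Denote by $X=X(f)$
the configuration of zeros and poles, with multiplicities.

We say that $f$ has \emph{property FS} if, for all $d$ and all pairwise
distinct nonreal $u_1,\dots,u_d,v_1,\dots,v_d$, the product
$\prod f(u_i)/f(v_i)$ is integrable and \eqref{FS} holds. We call $f$
\emph{reduced} if no point belongs to $X$ with probability one. Every $f$
becomes reduced after division by a nonrandom function, and such a
division does not affect property FS. Put
$$
\begin{array}{llll}
f^\sharp(x)=\RES_x f,& f^\flat(x)=1/f(x),&\varsigma(x)=1&
\text{for }x\in\X_+,\\
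f^\sharp(x)=f(x),& f^\flat(x)=\RES_x(1/f),&\varsigma(x)=-1&
\text{for }x\in\X_-.
\end{array}
$$

\begin{thmI}
Let $f$ be reduced and have property FS. Then almost surely $X$ has no
multiple points. Its correlation measures are locally finite, and
\begin{equation}\label{K}
\rho_m=\det[K(x_i,x_j)]_{i,j=1}^m,\qquad
K(x,y)=\varsigma(y)\left\langle\frac{f^\sharp(x)f^\flat(y)}{y-x}
\right\rangle,
\end{equation}
where $K$ is a measure in each variable in which a residue is taken.

The process is determinantal in the usual sense, with a kernel that is a
function, if and only if $\rho_2\ll\rho_1\otimes\rho_1$ on
$\X_+\times\X_-$. This holds whenever $\X_-$ is empty or $X$ lies in a
fixed countable set.
\end{thmI}

The precise meaning of \eqref{K} is given in \S3.4. For partitions it is
the formula that \cite{BOS} obtains for the $z$-measures. The condition
on $\rho_2$ can fail for Giambelli compatible measures on the Thoma cone
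(\S6.3).

\subsection*{b) Giambelli compatibility}
We consider the three settings of \cite{BOS}: configurations of $N$ points
on $\R$, partitions, and the Thoma cone. In each of them a configuration
has a function $f$ and a size $\de\ge0$, see \S1.3. For $N$ points
$\de=\sum x_l^2$, and for a partition $\de=|\la|$.

\begin{thmII}
In any of the three settings, let $\de$ have finite moments.

{\rm(i)} Property FS implies Giambelli compatibility.

{\rm(ii)} Giambelli compatibility implies property FS provided that
\begin{equation}\label{Carl}
\sum_{n\ge1}\langle\de^n\rangle^{-1/(2n)}=\infty .
\end{equation}
For a Giambelli compatible process whose points lie in a fixed bounded
set, \eqref{Carl} holds automatically.

{\rm(iii)} For every $\tau<\frac12$ there is a Giambelli compatible measure
on partitions with $\langle\exp(|\la|^\tau)\rangle<\infty$ which is not
determinantal.
\end{thmII}

Condition \eqref{Carl} holds if $\langle\exp(c\,\de^{1/2})\rangle<\infty$
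for some $c>0$. So the exponent $\frac12$ is exact.

\subsection*{c) Classification}
Let $\Delta(x)=\det[x_l^{k-1}]$ be the Vandermonde determinant. By a
\emph{polynomial ensemble} we mean a probability measure on $\R^N$ of the
form $\Delta(x)\det[w_k(dx_l)]_{k,l=1}^N$, where the $w_k$ are signed
Radon measures on $\R$. The \emph{Laguerre--P\'olya class} consists of the
nonzero locally uniform limits of real polynomials with only real zeros.
For a partition $\la$ put
$S(\la)=\{\la_i-i+\frac12\}_{i\ge1}\subset\Z+\frac12$.

\begin{thmIII}
{\rm(i)} An $N$-point process, possibly with multiple points, has property
FS if and only if it is the union of a nonrandom configuration and a
polynomial ensemble.

{\rm(ii)} A random Laguerre--P\'olya function has property FS if and only
if it is, up to constant factors, a limit in law of characteristic
polynomials $\prod(z-x_l)$ of polynomial ensembles.

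{\rm(iii)} Let $M$ be a probability measure on partitions and let
$M(\mu)>0$. Then $M$ has property FS if and only if there is a matrix $A$
such that, for all $\la$,
\begin{equation}\label{Pl}
M(\la)=M(\mu)\det\left[\frac1{x_i-y_j}\right]\det[A(x_i,y_j)],
\end{equation}
where $\{x_i\}=S(\la)\setminus S(\mu)$ and $\{y_j\}=S(\mu)\setminus S(\la)$.

{\rm(iv)} A probability measure on the Thoma cone has property FS if and
only if it is a weak limit of rescaled measures \eqref{Pl} with
$\mu=\varnothing$.
\end{thmIII}

No moment assumption is made here. Under \eqref{Carl}, Theorem II turns
(i), (iii) and (iv) into descriptions of all Giambelli compatible
measures. The ``if'' part of (i) is due to \cite{ASW} when the $w_k$ have
densities.

\subsection*{d) The conjecture of Bufetov and Lazag}
For a simple point process $X$ on $\R$ and $R>0$, Bufetov and Lazag
specialize the power sums by
$$
\rho^R(\bp_k)=\sum_{x\in X}(x+\ii R)^{-k}
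-\Bigl\langle\sum_{x\in X}(x+\ii R)^{-k}\Bigr\rangle,
$$
with symmetric truncation for $k=1$. Conjecture 1 in the arXiv version of
\cite{BL} reads as follows: if all polynomials in these variables are
integrable and \eqref{G} holds, then $X$ is determinantal.

\begin{thmIV}
{\rm(i)} The conjecture is false. The uniformly shifted lattice $\Z+t$ is a
counterexample for every $R>0$.

{\rm(ii)} It is true for $R=0$, if $X$ avoids a fixed neighborhood of $0$
and $\sum_{x\in X}x^{-2}<\infty$.

{\rm(iii)} If a random real entire function with only simple real zeros has
property FS, then its zeros form a determinantal process.
\end{thmIV}

The reason for (i) is that $\rho^R$ tests \eqref{FS} only when all the
variables lie in one half-plane. The identity proved in \cite{BL} holds
for all nonreal variables, and by (iii) that identity does imply the
determinantal property.

\medskip

The proofs rest on one device. Identity \eqref{FS} has the form of the Fay
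identity for a KP tau function (see, e.g., \cite{BC}), and it survives
multiplicative changes of measure. In \S2 we deduce that it survives
conditioning independent copies of $f$ on their product. This may be
viewed as a probabilistic form of Hirota's bilinear identity. After the
conditioning, one term of the identity has a constant argument, so we can
bound the average of its absolute value. That bound takes the place of
the explicit formulas used in \cite{BOS}. Theorem I is proved in \S3,
formal series are treated in \S4, Theorem III is proved in \S5, and \S6
contains the counterexamples.

\section{Preliminaries on random functions, determinants and Schur
functions}

\subsection{Random meromorphic functions}
Let $\M$ be the set of functions described in part a) of the Introduction,
taken modulo nonzero real factors. Convergence in $\M$ means locally
uniform convergence of $f(u)/f(v)$ on $(\C\setminus\R)^2$. The resulting
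Borel space is standard, so regular conditional distributions exist. The
set $\M$ is closed under multiplication. Zeros cannot cancel poles, so
$X(fg)$ is the union of $X(f)$ and $X(g)$.

Property FS is invariant under $f\mapsto1/f$, under multiplication by a
nonrandom function, and under real fractional linear changes of the
variable.

The correlation measure $\rho_m$ is the expected counting measure of
ordered $m$-tuples of distinct points of $X$. A simple process is
\emph{determinantal} if $\rho_m=\det[K(x_i,x_j)]\,\nu^{\otimes m}$ for some
function $K$, some Radon measure $\nu$, and all $m$. In this case
\begin{equation}\label{ac}
\rho_2\ll\rho_1\otimes\rho_1,
\end{equation}
because $X$ lies almost surely in the set $\{K(x,x)>0\}$, on which $\nu$
is equivalent to $\rho_1$.

\subsection{Two determinant identities}
Write $\Ca(u;v)=\det[1/(u_i-v_j)]$, so that
$\det[k_f(u_i,v_j)]=\Ca(u;v)\prod f(u_i)/f(v_i)$. Cauchy's product formula
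gives
\begin{equation}\label{Cau}
\Ca(a\cup u;b\cup v)=\Ca(a;b)\det[k_g(u_i,v_j)],\qquad
g(z)=\prod_{l=1}^m\frac{z-a_l}{z-b_l}.
\end{equation}

Next, border a fixed square matrix by rows labelled $u_1,\dots,u_d$ and
columns labelled $v_1,\dots,v_d$, each new entry being determined by the
labels of its row and its column. Denote the determinant by $B(u;v)$, and
that of the initial matrix by $B(\varnothing)$. Sylvester's identity says
that
\begin{equation}\label{Syl}
B(\varnothing)^{d-1}B(u;v)=\det[B(u_i;v_j)]_{i,j=1}^d.
\end{equation}

\subsection{The three settings}
We use the notation of \cite{Ma}. Let $\La$ be the algebra of symmetric
functions, with power sums $\bp_k$, and let
$H(u)=\sum_{k\ge0}h_ku^{-k}=\exp\sum_{k\ge1}\bp_ku^{-k}/k$. By
\cite[Proposition 2.2]{BOS}, a linear functional on $\La$ with
$\langle1\rangle=1$ satisfies \eqref{G} if and only if it satisfies
\eqref{FS} for $f=H$, as an identity of formal series.

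For \emph{$N$ points} $x_1,\dots,x_N\in\R$ we set $\bp_k=\sum x_l^k$,
$\de=\bp_2$, $\X_+=\R$, and $f(u)=\prod(u-x_l)^{-1}=u^{-N}H(u)$.

The \emph{Thoma cone} consists of the triples $\om=(\al,\be,\de)$, where
$\al$ and $\be$ are nonincreasing sequences of nonnegative numbers and
$\ga:=\de-\sum(\al_i+\be_i)\ge0$. It carries the product topology. Here
$\bp_1=\de$ and $\bp_k=\sum\al_i^k-\sum(-\be_i)^k$ for $k\ge2$. The sets
$\X_\pm$ are the two open half-lines, and
$$
f(u)=H(u)=e^{\ga/u}\prod_i\frac{1+\be_i/u}{1-\al_i/u}.
$$
The $\bp_k$ and $f$ depend continuously on $\om$, and $s_\la(\om)\ge0$.

A \emph{partition} $\la=(p_1,\dots,p_d\mid q_1,\dots,q_d)$ is identified
with the point of the Thoma cone given by $\al_i=p_i+\frac12$,
$\be_i=q_i+\frac12$, $\de=|\la|$. Its function $f_\la$ satisfies, in the
notation of \eqref{Pl},
\begin{equation}\label{ratio}
f_\la(u)/f_\mu(u)=\prod_j(u-y_j)\Big/\prod_i(u-x_i).
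\end{equation}

In all three settings $\de$ is additive under multiplication of the
functions $f$. The sets $\{\de\le T\}$ are compact, and $\La$ separates
their points. On such a set $H^{\pm1}$ is uniformly bounded near $u=\infty$
and on compact subsets of $\C\setminus\R$.

\section{Superposition of independent copies}

\subsection{The conditional identity}
Let $f_1,\dots,f_d$ be independent copies of $f$, and let
$\ph=f_1\cdots f_d$. We write $\E$ for the joint expectation, and
$\PP_\ph$, $\E_\ph$ for the conditional law and expectation given $\ph$.
Put
$$
R_d(u;v)=\det[k_{f_1}(u_i,v_j)]_{i,j=1}^d-\det[k_{f_i}(u_i,v_j)]_{i,j=1}^d .
$$
The rows of the second matrix are independent, so \eqref{FS} says that
$\E R_d=0$. We say that $f$ satisfies the \emph{conditional identity} if,
for all $d$ and all pairwise distinct nonreal $u_i,v_j$, almost surely the
terms of both determinants are $\PP_\ph$-integrable and
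\begin{equation}\label{cond}
\E_\ph R_d(u;v)=0.
\end{equation}

\begin{prop}\label{p:cond}
Property FS implies the conditional identity.
\end{prop}

\begin{proof}
Let $\Psi(f)=\prod_{l=1}^mf(a_l)/f(b_l)$, where all the points
$a_l,b_l,u_i,v_j$ are nonreal and distinct. Let $B(u;v)$ be the determinant
of $\langle k_f\rangle$ with rows $a\cup u$ and columns $b\cup v$. By
\eqref{FS} and \eqref{Cau},
$$
B(u;v)=\Ca(a;b)\prod_{i=1}^d\frac{g(u_i)}{g(v_i)}\;
\langle\Psi\det[k_f(u_i,v_j)]\rangle .
$$
Substitute this in \eqref{Syl} and cancel the nonrandom factors. The result
is
$$
\langle\Psi\rangle^{d-1}\langle\Psi\det[k_f(u_i,v_j)]\rangle
=\det[\langle\Psi k_f(u_i,v_j)\rangle].
$$
Since $\Psi(\ph)=\Psi(f_1)\cdots\Psi(f_d)$, this means that
\begin{equation}\label{tilt}
\E[R_d(u;v)\Psi(\ph)]=0.
\end{equation}

Now take $b_l=\bar a_l$. Then $\Psi(\ph)=\prod\theta(a_l)$, where
$\theta(a)=\ph(a)/\ph(\bar a)$ has modulus one. By dominated convergence,
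\eqref{tilt} extends to arbitrary nonreal $a_l$. These products form a
family of bounded functions that contains $1$ and is closed under
multiplication and conjugation. The family generates the $\si$-algebra of
$\ph$, because $\partial_a\theta/\theta=\ph'/\ph$, and $\ph'/\ph$ together
with $\theta$ determines all ratios $\ph(u)/\ph(v)$. The monotone class
theorem now gives \eqref{cond}.
\end{proof}

\subsection{A universal estimate}
For nonreal $a,b$ and $k\in\Z$ put
$$
c(a,b)=1+\frac{|a-b|^2}{2|\im a|\,|\im b|},\qquad
m_k(a,b)=\left\langle\left|\frac{f(a)}{f(b)}\right|^k\right\rangle .
$$
When $a$ and $b$ lie in the same half-plane, $c(a,b)$ is the hyperbolic
cosine of the hyperbolic distance between them.

\begin{prop}\label{p:est}
Assume the conditional identity. Let $\ph=f_1f_2$ and $g=f_1/f_2$. Then for
almost every $\ph$
\begin{equation}\label{est}
\E_\ph\left|\frac{g(a)}{g(b)}\right|\le c(a,b)\qquad
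\text{for all nonreal }a,b.
\end{equation}
Moreover, all the $m_k=m_k(a,b)$ are finite,
\begin{equation}\label{mom}
m_1m_{-1}\le c(a,b),\qquad
m_{\pm k}\le c(a,b)^{k(k-1)/2}\,m_{\pm1}^k\quad(k\ge1),
\end{equation}
and $f$ has property FS.
\end{prop}

\begin{proof}
Let $a\ne b,\bar b$. Identity \eqref{cond} with $u=(a,\bar b)$ and
$v=(\bar a,b)$ reads
\begin{multline*}
\E_\ph\bigl[k_{f_1}(a,b)k_{f_2}(\bar b,\bar a)\bigr]\\
=\E_\ph\bigl[k_{f_1}(a,b)k_{f_1}(\bar b,\bar a)
+k_{f_1}(a,\bar a)\bigl(k_{f_2}(\bar b,b)-k_{f_1}(\bar b,b)\bigr)\bigr].
\end{multline*}
Since $|f(\bar z)|=|f(z)|$, the modulus of the right-hand side is at most
$$
\frac1{|a-b|^2}+\frac1{2|\im a|\,|\im b|}=\frac{c(a,b)}{|a-b|^2}.
$$
On the left-hand side,
$$
k_{f_1}(a,b)k_{f_2}(\bar b,\bar a)
=-\frac1{|a-b|^2}\,\frac{\ph(a)}{\ph(b)}
\left|\frac{f_2(b)}{f_2(a)}\right|^2 .
$$
The argument of this number depends on $\ph$ alone, and its modulus is
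$|a-b|^{-2}|g(a)/g(b)|$. This proves \eqref{est} almost surely for a
countable dense set of pairs $(a,b)$. Fatou's lemma extends it to all
pairs.

Multiply \eqref{est} by $|\ph(a)/\ph(b)|^k$ and average. We get
$m_{k+1}m_{k-1}\le c(a,b)\,m_k^2$ for all $k\in\Z$. As $m_0=1$ and all
$m_k>0$, finiteness and \eqref{mom} follow by induction. By H\"older's
inequality the terms of $R_d$ are integrable, and averaging \eqref{cond}
gives \eqref{FS}.
\end{proof}

\begin{cor}\label{c:stab}
Property FS is preserved by the following operations:

{\rm(i)} multiplying the law of $f$ by $\Psi/\langle\Psi\rangle$, where
$\Psi\ge0$ is a bounded Borel function with $\Psi(fg)=\Psi(f)\Psi(g)$ and
$\langle\Psi\rangle>0$;

{\rm(ii)} passing to a limit in law.
\end{cor}

\begin{proof}
For (i), multiply \eqref{cond} by $\Psi(\ph)$ and average. In (ii), Fatou's
lemma shows that $m_{\pm1}(a,b)$ stay away from zero along the sequence. By
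\eqref{mom}, every $m_k(a,b)$ then stays bounded. So the random variables
in \eqref{FS} are uniformly integrable.
\end{proof}

\section{Computation of the correlation measures}

\subsection{Local bounds}
Let $X_0(x)$ be the essential infimum of the multiplicity of $x$ in $X$.
Every countable subset of the support of $X_0$ is almost surely contained
in $X$. Hence $X_0$ is a locally finite configuration, almost surely
contained in $X$. A Weierstrass product gives $f_0\in\M$ with
$X(f_0)=X_0$, and $f/f_0$ is reduced. We assume from now on, up to the end
of the proof of Theorem I, that $f$ is reduced and has property FS.

We use discs $B$ with $\overline B\subset U$ such that either the center is
real or $\overline B\cap\R=\varnothing$. Let $B'$ be the concentric disc of
half the radius. For $F$ holomorphic near $\overline B$ and $n\ge0$,
\begin{equation}\label{disc}
\sup_{B'}|F|\le C_{B,n}\int_{\partial B}|\im z|^n|F(z)|\,|dz|.
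\end{equation}
For a disc with real center $x_0$ and radius $r$, this follows from
Cauchy's formula for $q^nF$, where $q(z)=(z-x_0)^2-r^2$, since
$|q|=2r|\im z|$ on $\partial B$. For the other discs it is immediate.

\begin{lem}\label{l:loc}
{\rm(i)} For every such $B$ and every $k\in\Z$, the variable
$\sup_{B'}|f/f(\ii)|^k$ is integrable on the event that $f^k$ has no pole
in $\overline B$.

{\rm(ii)} The number of points of $X$ in a compact subset of $\X$ has finite
moments of all orders.
\end{lem}

\begin{proof}
Since $f$ is reduced, each point of $U$ has a closed neighborhood which,
with positive probability, contains no zero and no pole. Therefore
$m_{\pm1}(z,\ii)$ are bounded below by a positive constant for nonreal $z$
in a compact subset of $U$. For these $z$ we also have
$c(z,\ii)\le C/|\im z|$. So \eqref{mom} gives
$m_k(z,\ii)\le C_k|\im z|^{-n}$ with $n=n(k)$, and \eqref{disc} yields (i).

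Let $B$ be centered in $\X_+$, and fix a nonreal $z_0$ close to the center.
The function $F=f(z_0)/f$ is holomorphic near $\overline B$ and $F(z_0)=1$.
By (i) and the Cauchy--Schwarz inequality, $\sup_{B'}|F|$ is integrable. By
Jensen's formula, the number of zeros of $F$ in a small neighborhood of the
center is at most $C\log\sup_{B'}|F|$. The same argument applies to $\X_-$,
with $f$ replaced by $1/f$. This proves (ii).
\end{proof}

\subsection{Absence of multiple points}

\begin{lem}\label{l:simple}
Almost surely $X$ has no multiple points. In the notation of Proposition
\ref{p:est}, for almost every $\ph$, all distinct $x,y\in X(\ph)$, and all
nonreal $b$,
\begin{equation}\label{res}
\E_\ph\left|\frac{\RES_xg}{g(b)}\right|\le\frac{|x-b|^2}{2|\im b|},\qquad
\E_\ph\bigl|\RES_xg\cdot\RES_y(1/g)\bigr|\le\frac{|x-y|^2}2.
\end{equation}
\end{lem}

\begin{proof}
Put $a=x+\ii\eps$ in \eqref{est}, multiply by $\eps$, and let $\eps\to0$.
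By Fatou's lemma, $g$ has $\PP_\ph$-almost surely at most a simple pole at
$x$, and the first inequality holds. The set $X(\ph)$ is countable, so
almost surely all poles of $g$ are simple. By symmetry so are its zeros.
The second inequality follows in the same way, with $b=y+\ii\eps$ and the
factor $\eps^2$.

Thus, almost surely, every multiple point of $X(f_1)$ belongs to $X(f_2)$.
By Fubini's theorem, for almost every $f_1$ each of its multiple points
belongs to $X(f_2)$ with probability one. Since $f$ is reduced, there is no
such point.
\end{proof}

\subsection{The random kernel}
For $x\ne y$ in $\X$ put
$$
\ka_f(x,y)=\varsigma(y)\,\frac{f^\sharp(x)f^\flat(y)}{y-x},\qquad
\ka_f(x,x)=\mathbf 1_{x\in X(f)}.
$$
The kernel vanishes if $x\in\X_+\setminus X(f)$ or
$y\in\X_-\setminus X(f)$. For $x\in\X_+$, the function $\ka_f(x,\cdot)$
extends holomorphically from $\X_+$ to $(\C\setminus\R)\cup\X_+$. The same
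holds for $\ka_f(\cdot,y)$ with $y\in\X_-$ and $\X_-$ in place of $\X_+$.
For $N$ points, $\ka_f(x,\cdot)$ is the Lagrange basis polynomial of the
node $x$.

\begin{lem}\label{l:resid}
Let $\ph=f_1\cdots f_m$. For almost every $\ph$ and all distinct
$x_1,\dots,x_m\in X(\ph)$,
\begin{equation}\label{resid}
\PP_\ph\{x_1,\dots,x_m\in X(f_1)\}
=\E_\ph\det[\ka_{f_i}(x_i,x_j)]_{i,j=1}^m .
\end{equation}
\end{lem}

\begin{proof}
Under $\PP_\ph$ every $X(f_i)$ is contained in $X(\ph)$. Apply Lemma
\ref{l:loc}(i) to a countable family of discs. It shows that, for almost
every $\ph$, the suprema of $|f_i/f_i(\ii)|^{\pm1}$ over compact subsets of
$U\setminus X(\ph)$ have all $\PP_\ph$-moments. Hence $\E_\ph R_m(u;v)$ is
continuous for $u_i,v_j\in U\setminus X(\ph)$ with $u_i\ne v_j$. By
Proposition \ref{p:cond} it vanishes on a countable dense set, and so it
vanishes identically.

Choose disjoint small discs about the $x_i$. If $x_i\in\X_+$, place $v_i$
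on the boundary circle and take the residue at $u_i=x_i$ by integrating
over a smaller circle. The result is holomorphic in $v_i$ in the disc, and
we evaluate it at $v_i=x_i$ by Cauchy's formula. If $x_i\in\X_-$, do the
same with $u_i$ and $v_i$ interchanged. These integrations commute with
$\E_\ph$. They turn the entry $k_f(u_i,v_j)$ into
$-\varsigma(x_j)\ka_f(x_i,x_j)$, on the diagonal as well as off it. Thus
$$
\E_\ph\det[\ka_{f_1}(x_i,x_j)]=\E_\ph\det[\ka_{f_i}(x_i,x_j)].
$$
If some $x_i\notin X(f_1)$, the matrix on the left has a zero row or a zero
column. Otherwise its diagonal entries equal $1$, and an off-diagonal entry
can be nonzero only when $x_i\in\X_+$ and $x_j\in\X_-$. Its determinant is
then $1$.
\end{proof}

To sum \eqref{resid} over the points and then average, we need absolute
convergence.

\begin{lem}\label{l:int}
For compact sets $I\subset\X_+$ and $J\subset\X_-$, the following random
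variables are integrable:
\begin{gather*}
\sum_{x\in X\cap I}\,\sup_{y\in I}|\ka_f(x,y)|,\qquad
\sum_{y\in X\cap J}\,\sup_{x\in J}|\ka_f(x,y)|,\\
\sup_{x\in J,\ y\in I}|\ka_f(x,y)|,\qquad
\sum_{x\in X\cap I,\ y\in X\cap J}|\ka_f(x,y)|.
\end{gather*}
\end{lem}

\begin{proof}
For $x\in\X_+$ put $w(x,b)=\langle|f(b)/f(x)|\rangle$. Let $B$ be a disc
centered in $\X_+$. Then $w$ is bounded below by a positive constant for
$x\in I$ and nonreal $b\in\partial B$. Indeed, $f$ has no zeros on
$\partial B$, and each point of $I$ has a closed neighborhood which is free
of poles with positive probability.

Since $\RES_xg=\RES_xf_1/f_2(x)$, the first inequality in \eqref{res} says
that
$$
\E_\ph\left[|\ka_{f_1}(x,b)|\left|\frac{f_2(b)}{f_2(x)}\right|\right]
\le\frac{|x-b|}{2|\im b|}.
$$
Sum over $x\in X(\ph)\cap I$ and average. Independence, the lower bound on
$w$, and Lemma \ref{l:loc}(ii) give
$$
\Bigl\langle\sum_{x\in X\cap I}|\ka_f(x,b)|\Bigr\rangle\le\frac C{|\im b|},
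\qquad b\in\partial B\setminus\R.
$$
Apply \eqref{disc} with $n=1$, and cover $I$ by finitely many discs $B'$.
This settles the first variable. The second is symmetric to it, and the
third is integrable by Lemma \ref{l:loc}(i).

For the fourth variable we first show that $w(x,y)>0$ for $x\in\X_+$ and
$y\in\X_-$. Suppose not. Then almost surely $x\in X$ or $y\in X$, and
$\ka_f(y,x)=0$. Integrating \eqref{resid} with $m=2$ over the event
$\{x,y\in X(\ph)\}$, we find that the events $\{x\in X\}$ and $\{y\in X\}$
are independent. Since $f$ is reduced, both fail together with positive
probability, which is a contradiction.

By Fatou's lemma $w$ is lower semicontinuous, so it has a positive lower
bound on $I\times J$. Also
$$
\RES_xg\cdot\RES_y(1/g)=f_1^\sharp(x)f_1^\flat(y)\,f_2(y)/f_2(x).
$$
It remains to sum the second inequality in \eqref{res} over
$x\in X(\ph)\cap I$ and $y\in X(\ph)\cap J$, average, and use Lemma
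\ref{l:loc}(ii).
\end{proof}

\subsection{The correlation kernel}
Let $\langle\,\cdot\,\rangle_x$ be the Palm expectation, defined by
$$
\Bigl\langle\sum_{x\in X}F(x,f)\Bigr\rangle
=\int\langle F(x,f)\rangle_x\,\rho_1(dx).
$$
The kernel in \eqref{K} is defined as follows:
$$
K(x,y)=\begin{cases}
\langle\ka_f(x,y)\rangle_x\,\rho_1(dx),& x\in\X_+,\ y\in\X_+,\\
\bigl\langle\sum_{s,t\in X}\ka_f(s,t)\,\de_s(dx)\de_t(dy)\bigr\rangle,
& x\in\X_+,\ y\in\X_-,\\
\langle\ka_f(x,y)\rangle,& x\in\X_-,\ y\in\X_+,\\
\langle\ka_f(x,y)\rangle_y\,\rho_1(dy),& x\in\X_-,\ y\in\X_-.
\end{cases}
$$
In a product $\prod_iK(x_i,x_{\si(i)})$, where $\si$ is a permutation, each
variable carries exactly one differential. By Lemma \ref{l:int}, the
product is a signed Radon measure on $\X^m$.

\begin{proof}[Proof of Theorem I]
Simplicity and local finiteness were shown in Lemmas \ref{l:simple} and
\ref{l:loc}. Let $F$ be a bounded Borel function, vanishing on the
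diagonals, with compact support in a product of $m$ sets $\X_\pm$.
Multiply \eqref{resid} by $F(x_1,\dots,x_m)$, sum over the points of
$X(\ph)$, and average. The left-hand side becomes $\int F\,d\rho_m$.

On the right consider the term $\prod_i\ka_{f_i}(x_i,x_{\si(i)})$. In it,
a variable $x_i\in\X_+$ effectively runs over $X(f_i)$, and so does a
variable $x_{\si(i)}\in\X_-$. The sum of the absolute values is therefore
bounded by a constant times a product of $m$ independent variables of the
four kinds in Lemma \ref{l:int}. By Fubini's theorem the average of the
term is $\int F\prod_iK(x_i,x_{\si(i)})$. This proves \eqref{K} off the
diagonals.

Neither side charges a diagonal $\{x_i=x_j\}$. For $\rho_m$ this is
simplicity. In the determinant, two columns coincide there if
$x_i\in\X_+$, and two rows coincide if $x_i\in\X_-$.

Finally, on $\X_+\times\X_-$ the measure $K$ is absolutely continuous with
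respect to $\rho_2$. If $\rho_2\ll\rho_1\otimes\rho_1$ there, all four
blocks have densities, and the process is determinantal with reference
measure $\rho_1$. The converse is \eqref{ac}.
\end{proof}

If $f$ is not reduced but $X$ is simple, then $X_0$ is almost surely
disjoint from the reduced process. A kernel for the reduced process,
extended by the identity matrix on $X_0$, is a kernel for $X$. Taking
$f=1/D$ for an entire function $D$, we obtain Theorem IV(iii). In the same
way, every measure on partitions with property FS is determinantal.

For a reduced measure on partitions, the kernel with respect to counting
measure is $\langle\ka_f(x,y)\rangle$, and by Lemma \ref{l:loc} the residues
may be taken after averaging. Up to transposition, this is the kernel of
\cite[Theorem 4.9]{BOS}.

The estimate \eqref{est} also controls the one coordinate on the Thoma cone
that the point process does not see.

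\begin{cor}
If a measure on the Thoma cone has property FS, then $\ga$ is almost surely
constant.
\end{cor}

\begin{proof}
Let $a=\eps(1+\ii)$. For real $t$ we have
$\eps\bigl|\log|1-t/a|\bigr|\le C|t|$, and the left-hand side tends to $0$
with $\eps$. Hence $\eps\log|f(a)|\to\ga/2$. If $\ga(f_1)>\ga(f_2)$, then
$\eps|g(a)/g(\ii)|\to\infty$. Since $c(a,\ii)=O(1/\eps)$, this has
probability zero by \eqref{est} and Fatou's lemma.
\end{proof}

\section{From formal series to functions}

\subsection{The Carleman condition}
We recall Carleman's criterion \cite{ST}: a finite positive measure on
$[0,\infty)$ whose moments $M_n$ satisfy $\sum M_n^{-1/(2n)}=\infty$ is the
only positive measure on $[0,\infty)$ with these moments.

\begin{thm}\label{t:formal}
In the settings of \S1.3, let $\de$ have finite moments. Then property FS
implies Giambelli compatibility, and under \eqref{Carl} the converse holds.
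\end{thm}

\begin{proof}
We may use $H$ in place of $f$. Expand $R_d(u;v)\prod_{i,j}(u_i-v_j)$ at
infinity. Its coefficients $Q$ belong to $\La^{\otimes d}$, so they have
finite moments. Under $\PP_\ph$ all the $\de(f_i)$ are bounded by
$\de(\ph)$. Hence the expansion converges uniformly near infinity, and the
conditional expectation is holomorphic for nonreal $u_i,v_j$. The
conditional identity is therefore equivalent to
\begin{equation}\label{Q}
\E_\ph Q=0\quad\text{almost surely, for every $d$ and every coefficient }Q.
\end{equation}
By Propositions \ref{p:cond} and \ref{p:est}, so is property FS. Giambelli
compatibility, on the other hand, means that $\E Q=0$ for every $Q$. This
proves the first assertion.

Conversely, assume Giambelli compatibility. The derivation of \eqref{tilt}
is purely algebraic, so it is valid for formal series, with
$\Psi=\prod H(a_l)/H(b_l)$. The coefficients of these $\Psi$ include all
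products $h_{k_1}\cdots h_{k_m}$, which span $\La$. Thus $\E[QF(\ph)]=0$ for
all $F\in\La$.

Fix $F$ with real coefficients, and apply this to $F\de^n$. The signed
measure $\nu(dt)=\E[QF(\ph);\,\de(\ph)\in dt]$ on $[0,\infty)$ has zero
moments, so its positive and negative parts have equal moments. By the
Cauchy--Schwarz and Minkowski inequalities, their $n$th moments are at most
$C(d\,\|\de\|_{2n})^n$. Since $\|\de\|_n$ increases with $n$, \eqref{Carl}
implies $\sum\|\de\|_{2n}^{-1/2}=\infty$. Carleman's criterion gives
$\nu=0$.

Hence $\E[QF(\ph);\,\de(\ph)\le T]=0$ for all $T$ and all $F\in\La$. The
Stone--Weierstrass theorem on $\{\de\le T\}$ now yields \eqref{Q}.
\end{proof}

\subsection{Bounded configurations}
In this case Giambelli compatibility itself bounds the moments.

\begin{prop}\label{p:bdd}
Let the $\bp_k$ be specialized to real random variables with finite moments,
so that \eqref{G} holds. Suppose that $|\bp_k|\le WL^k$ for all $k$, where
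$L$ is a constant and $\langle W^3\rangle<\infty$. Then
$\langle e^{t|\bp_k|}\rangle<\infty$ for all $k$ and $t$.
\end{prop}

\begin{proof}
Consider the formal series $f(z)=\sum h_kz^k$, $G=f'/f=\sum\bp_kz^{k-1}$,
and $Z(z,w)=\langle f(z)/f(w)\rangle$. The formal identity \eqref{FS} is
invariant under $u\mapsto1/u$, so it holds for this $f$. Write it for
$u=(z,w')$ and $v=(z',w)$, and put $w'=w$ after cancelling the pole. We get
$$
Z(z,w)Z(w,z')=Z(z,z')+(z-w)(z'-w)
\Cov\left(\frac{f(z)/f(z')-1}{z-z'},\,G(w)\right).
$$
Evaluate this identity and its $z$-derivative at $z'=z$. The first argument
of the covariance becomes $G(z)$, and its derivative becomes
$\frac12(G'(z)+G(z)^2)$. Also $Z(z,z')$ becomes $1$, and its derivative
becomes $\langle G(z)\rangle$.

By the hypothesis, the averages of monomials of degree at most $3$ in
$G(z)$, $G'(z)$, $G(w)$ are convergent series near the origin. So both
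$Z(z,w)Z(w,z)$ and $\partial_zZ(z,w)\cdot Z(w,z)$ converge. The first has
constant term $1$, so their quotient $\partial_z\log Z(z,w)$ converges.
Since $Z(w,w)=1$, the series $Z(z,w)$ converges near the origin.

By \cite[Ex.~I.3.14]{Ma},
$$
\frac{Z(z,w)-1}{z-w}=\sum_{p,q\ge0}(-1)^q\langle s_{(p\mid q)}\rangle z^pw^q .
$$
Hence $|\langle s_{(p\mid q)}\rangle|\le C^{p+q+1}$. Then \eqref{G} gives
$|\langle s_\la\rangle|\le d!\,C^{|\la|}\le(2C)^{|\la|}$, because
$d^2\le|\la|$. In the expansion
$\bp_k^n=\sum_{|\la|=kn}\chi^\la_{(k^n)}s_\la$ there are at most $2^{kn}$
terms, and the squares of the coefficients sum to $k^nn!$. Therefore
$|\langle\bp_k^n\rangle|\le C_k^n\sqrt{n!}$. These bounds for even $n$ prove
the claim.
\end{proof}

On the Thoma cone, with $\al_1$ and $\be_1$ bounded by a constant, we may
take $W=\de=\bp_1$, and \eqref{Carl} follows. For $N$ points in a bounded
set, \eqref{Carl} is obvious. This completes the proof of parts (i) and
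(ii) of Theorem II.

\begin{proof}[Proof of Theorem IV(ii)]
Let $X$ avoid $(-r,r)$. Adding constants to the $\bp_k$ multiplies
$\sum h_kz^k$ by a nonrandom series, which preserves \eqref{FS}. So we may
assume that $\bp_k=\sum x^{-k}$ for $k\ge2$, while $\bp_1$ is some real
random variable. Proposition \ref{p:bdd} applies with $W=|\bp_1|+\bp_2$, so
$W$ has all exponential moments.

The series $\sum h_kz^k$ is the Taylor series of
$$
f(z)=e^{\bp_1z}\prod_{x\in X}\frac{e^{-z/x}}{1-z/x}.
$$
On compact subsets of the connected domain $(\C\setminus\R)\cup(-r,r)$ we
have $\bigl|\log|f|\bigr|\le CW$. After multiplication by
$\prod_{i,j}(u_i-v_j)$, both sides of \eqref{FS} are thus holomorphic in
this domain, and they have the same Taylor series at the origin. So $f$ has
property FS, and Theorem IV(iii) applies to $1/f$.
\end{proof}

\section{Classification}

\subsection{Processes with $N$ points}

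\begin{proof}[Proof of Theorem III(i)]
Assume property FS. After removing the nonrandom points we may suppose that
the process is reduced. Then $\ka_f(x,y)$ is a polynomial in $y$ of degree
less than $N$. By Lemma \ref{l:int}, $K(x,y)=\sum_{k=1}^Nw_k(dx)\,y^{k-1}$
with signed Radon measures $w_k$. Theorem I gives
$\rho_N=\Delta(x)\det[w_k(dx_l)]$, and $\rho_N/N!$ is the law of the
process.

Conversely, consider a polynomial ensemble. By Corollary \ref{c:stab}(ii)
we may assume that the $w_k$ have compact support. Form the matrix of values
of the functions
$$
1,\ t,\ \dots,\ t^{N-1},\ (u_1-t)^{-1},\ \dots,\ (u_d-t)^{-1}
$$
at the points $t=x_1,\dots,x_N,v_1,\dots,v_d$. The error in the Lagrange
interpolation of $(u-t)^{-1}$ at the nodes $x_l$ is $k_f(u,t)$. So the
determinant of the matrix equals $\Delta(x)\det[k_f(u_i,v_j)]$.

Integration against $\det[w_k(dx_l)]$ replaces evaluation at
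$x_1,\dots,x_N$ by integration against $w_1,\dots,w_N$, and contributes a
factor $N!$. Thus $\langle\det[k_f(u_i,v_j)]\rangle=B(u;v)/B(\varnothing)$
for a bordered determinant $B$, and \eqref{Syl} gives \eqref{FS}.
\end{proof}

\subsection{The Laguerre--P\'olya class}
We use the following result of Olshanski--Vershik \cite{OV} and
Borodin--Olshanski \cite[\S5]{BO1}, in the form given by Assiotis
\cite[\S3.1]{As}. For every random Laguerre--P\'olya function $D$ with
$D(0)=1$ there are unitarily invariant random Hermitian matrices $Y_N$ of
size $N$ such that
$$
\chi_N(t):=\E\exp\Bigl(\ii\sum_jt_j(Y_N)_{jj}\Bigr)
=\Bigl\langle\prod_{j=1}^N\frac1{D(\ii t_j)}\Bigr\rangle,
$$
and $\det(1-zY_N/N)\to D(z)$ in law, locally uniformly on $\C$.

\begin{proof}[Proof of Theorem III(ii)]
The ``if'' part follows from part (i) and Corollary \ref{c:stab}(ii).

Let $D$ have property FS. After a translation we may assume that
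$D(0)\ne0$ almost surely, and we normalize $D(0)=1$. Conditioning on the
absence of zeros in $[-\eta,\eta]$ preserves property FS, by Corollary
\ref{c:stab}(i). So does multiplication by $e^{-\eta z^2}$. As $\eta\to0$,
the modified function converges to $D$ in law. The set of limits in the
theorem is closed, so it suffices to treat the modified function. Thus we
assume that $D$ has no zeros in $[-\eta,\eta]$ and that
$|D(\ii t)|\ge e^{\eta t^2}$ for real $t$.

By Lemma \ref{l:loc}(i), applied to the reduced part of $1/D$, the supremum
of $|D|$ over a small disc about $0$ has all moments. Write
$D(z)=\sum D_lz^l$. In \eqref{FS} take $f=1/D$, $d=N$, and $u_j=\ii t_j$.
Divide by $\Delta(v)$, let $v\to0$, and multiply by $\prod u_j^N$. The
result is
$$
\Delta(\ii t)\chi_N(t)=\pm\det[\psi_k(t_j)]_{k,j=1}^N,\qquad
\psi_k(t)=\sum_{l=0}^{k-1}(\ii t)^{N-k+l}
\left\langle\frac{D_l}{D(\ii t)}\right\rangle .
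$$
The functions $\psi_k$ have Gaussian decay and satisfy
$\psi_k(-t)=\overline{\psi_k(t)}$. So their inverse Fourier transforms
$w_k(x)$ are real and continuous.

The characteristic function of $Y_N$ also has Gaussian decay. Fourier
inversion and the Harish-Chandra--Itzykson--Zuber formula show that the
eigenvalues of $Y_N$ have the density
$$
\const\cdot\Delta(x)\int_{\R^N}\Delta(\ii t)\chi_N(t)
e^{-\ii\sum t_jx_j}\,dt=\const\cdot\Delta(x)\det[w_k(x_l)].
$$
(The first expression is the derivative principle; see \cite{KZ} for its
history.) So the eigenvalues form a polynomial ensemble.

Condition the eigenvalues to lie in $[-T_N,T_N]$, with $T_N$ so large that
this event has probability tending to one. Since
$\Delta(N/y)=\const\cdot\Delta(y)\prod y_l^{1-N}$, the zeros $y_l=N/x_l$ of
$\det(1-zY_N/N)$ then form a polynomial ensemble as well. Their
characteristic polynomials converge to $D$, up to constant factors.
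\end{proof}

\subsection{Partitions}

\begin{lem}\label{l:cauchy}
Let $S_+,S_-\subset\R$ be disjoint finite sets, and let $A$ be a matrix of
format $S_+\times S_-$. Consider a probability measure on pairs of subsets
$x\subset S_+$, $y\subset S_-$ of equal size, with weights proportional to
$\Ca(x;y)\det[A(x_i,y_j)]$. Then $f(u)=\prod(u-y_j)/\prod(u-x_i)$ has
property FS.
\end{lem}

\begin{proof}
Let $T_{I,J}$ denote the matrix $[1/(s-t)]_{s\in I,\,t\in J}$, and put
$$
B(u;v)=\det\begin{pmatrix}1-T_{S_-,S_+}A& T_{S_-,v}\\
-T_{u,S_+}A& T_{u,v}\end{pmatrix}.
$$
Expand with respect to the identity matrix in the upper left block, and
apply the Cauchy--Binet formula. Together with \eqref{Cau} this gives
\begin{align*}
B(u;v)&=\sum_{x,y}\Ca(y\cup u;x\cup v)\det[-A(x_i,y_j)]\\
&=\sum_{x,y}\Ca(x;y)\det[A(x_i,y_j)]\det[k_f(u_i,v_j)].
\end{align*}
Now \eqref{Syl} gives \eqref{FS}.
\end{proof}

\begin{proof}[Proof of Theorem III(iii)]
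We work with $f=f_\la/f_\mu$, given by \eqref{ratio}. A measure of the form
\eqref{Pl} is a limit of the finite ensembles of Lemma \ref{l:cauchy}, so it
has property FS.

Conversely, assume property FS. Fix $\la$, let $d$ be the number of the
$x_i$, and let $\ph=f_\la/f_\mu$. The functions $f$ have their zeros in
$S(\mu)$ and their poles outside it. So $\ph$ has finitely many
factorizations into $d$ such functions, and \eqref{cond} becomes an identity
of rational functions:
$$
\sum_{f_1\cdots f_d=\ph}M(f_1)\cdots M(f_d)\,R_d(u;v)=0.
$$
Take the residues at all $u_i=x_i$ and all $v_j=y_j$.

The first determinant in $R_d$ contributes only when $f_1=\ph$ and the other
factors equal $1$. By Cauchy's product formula,
$$
\prod_i\RES_{x_i}\ph\,\prod_j\RES_{y_j}(1/\ph)=(-1)^d\,\Ca(x;y)^{-2}.
$$
So its contribution is $(-1)^dM(\la)M(\mu)^{d-1}/\Ca(x;y)$.

In the second determinant, the term of a permutation $\si$ contributes only
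when $f_i(u)=(u-y_{\si(i)})/(u-x_i)$ for all $i$. The double residue of
$k_{f_i}$ is then $-(x_i-y_{\si(i)})$. Equating the two contributions, we
obtain \eqref{Pl} with
$$
A(x,y)=(x-y)\,M(\mu^{xy})/M(\mu),
$$
where $S(\mu^{xy})$ is obtained from $S(\mu)$ by replacing $y$ with $x$.
\end{proof}

\subsection{The Thoma cone}
We use the Poissonization of Borodin and Olshanski \cite{BO2}. We write
$\la/r$ for the point of the Thoma cone obtained from $\la$ by dividing all
its coordinates by $r$.

\begin{proof}[Proof of Theorem III(iv)]
The ``if'' part follows from part (iii) and Corollary \ref{c:stab}(ii).

Let $P$ have property FS. For $r>0$ put
$$
M_{r,\om}(\la)=e^{-r\de}\,r^{|\la|}\,\frac{\dim\la}{|\la|!}\,s_\la(\om),
\qquad M_r=\int M_{r,\om}\,P(d\om).
$$
These are probability measures, since
$\sum_{|\la|=n}\dim\la\cdot s_\la=\de^n$. The normalized measure
$e^{-r\de}P$ has property FS by Corollary \ref{c:stab}(i), and $\de$ has
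finite moments under it. By Theorem \ref{t:formal} it satisfies \eqref{G}.
Since
$$
\frac{\dim\la}{|\la|!}=\det\left[\frac1{p_i!\,q_j!\,(p_i+q_j+1)}\right],
$$
the measure $M_r$ has the form \eqref{Pl} with $\mu=\varnothing$.

It remains to recall why $\la/r\to\om$ in probability under $M_{r,\om}$ as
$r\to\infty$. The Frobenius--Schur function $Fs_\nu$ equals $s_\nu$ plus
terms of lower degree, and by \cite{ORV}
$$
Fs_\nu(\la)=n(n-1)\cdots(n-|\nu|+1)\,\frac{\dim(\la/\nu)}{\dim\la},
\qquad n=|\la|.
$$
As $\sum_{|\la|=n}\dim(\la/\nu)\,s_\la=s_\nu\,\de^{n-|\nu|}$, the mean of
$Fs_\nu$ under $M_{r,\om}$ is $r^{|\nu|}s_\nu(\om)$. Hence the mean of
$F(\la/r)$ tends to $F(\om)$ for every $F\in\La$. Take
$F=(\bp_k-\bp_k(\om))^2$, and note that the $\bp_k$ determine the topology of
the cone. This gives the convergence. Integrating over $\om$, we see that the
rescaled measures $M_r$ converge weakly to $P$.
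\end{proof}

\section{Counterexamples}

\subsection{The shifted lattice}

\begin{proof}[Proof of Theorem IV(i)]
Let $X=\Z+t$ with $t$ uniform in $[0,1)$. The symmetrically truncated sums
$\sum(x+\ii R)^{-1}$ converge uniformly to $\pi\cot\pi(t+\ii R)$. The higher
power sums are constant multiples of the derivatives of this function. Each
of them is a function of $\zeta=e^{2\pi\ii t}$ that is holomorphic in the
disc $|\zeta|<e^{2\pi R}$, and its mean is its value at $\zeta=0$.

So every $\rho^R(\bp_k)$ is bounded for $|\zeta|=1$, holomorphic in that
disc, and zero at $\zeta=0$. The same is then true of $\rho^R(s_\la)$ for
$\la\ne\varnothing$. Both sides of \eqref{G} therefore vanish for $d\ge1$,
and the process is Giambelli compatible.

However, $\rho_1$ is Lebesgue measure, while $\rho_2$ is a nonzero measure
on the lines $x-y\in\Z$. By \eqref{ac} the process is not determinantal.
\end{proof}

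\subsection{Heavy tails}

\begin{proof}[Proof of Theorem II(iii)]
Choose $\tau'>0$ and $s\in(0,1)$ with $\tau<\tau'<s/(1+s)$. Let $\nu(k)$ be
the Taylor coefficients of $\Phi(z)=\exp(-(1-z)^{-s})$ at $z=0$. Fix
$\theta\in(\pi/2,\pi)$ with $s\theta<\pi/2$. In the sector
$|\arg(1-z)|\le\theta$ we have $|\Phi(z)|\le\exp(-c|1-z|^{-s})$.

Compute $\nu(k)$ by Cauchy's formula, along two short segments
$z=1-te^{\pm\ii\theta}$ joined by an arc of a circle $|z|=\const>1$. On the
segments the integrand is $O(\exp(-ct^{-s}-c'kt))$, and on the arc it is
exponentially small in $k$. Hence
$$
|\nu(k)|\le C\exp(-c''k^{s/(1+s)}).
$$
The function $\Phi$ and all its derivatives tend to zero as $z\uparrow1$. So
$\sum_k\nu(k)k^j=0$ for all $j\ge0$. Also $\nu(0)\ne0$.

For $j=0,\dots,15$ let $\nu_j$ be the signed measure with mass $\nu(k)$ at
$16k+j$. These measures have disjoint supports and zero moments, and
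$|\nu_j(p)|\le C\exp(-p^{\tau'})$.

Identify the partitions $(p_1,p_2,p_3\mid2,1,0)$ with three-element sets of
nonnegative integers. Let
$$
M_0=\const\cdot\Delta(p)^2\prod_{i=1}^3\exp(-p_i^{\tau'}).
$$
Up to a nonrandom factor, $f_\la$ is the function of a three-point
polynomial ensemble. So $M_0$ is Giambelli compatible, by Theorem III(i) and
Theorem \ref{t:formal}. For small $t\in\R^{560}$ put
$$
M_t=M_0+\sum_{0\le j_1<j_2<j_3\le15}t_{j_1j_2j_3}\,
\nu_{j_1}\otimes\nu_{j_2}\otimes\nu_{j_3},
$$
where each product is viewed as a measure on three-element sets. Then
$0\le M_t\le2M_0$, and every element of $\La$ has the same average under
$M_t$ as under $M_0$. Thus $M_t$ is a Giambelli compatible probability
measure with $\langle\exp(|\la|^\tau)\rangle<\infty$.

Under $M_t$,
$$
\rho_3(j_1+\tfrac12,j_2+\tfrac12,j_3+\tfrac12)
=M_0(\{j_1,j_2,j_3\})+t_{j_1j_2j_3}\,\nu(0)^3 .
$$
As $t$ varies, these vectors fill an open subset of $\R^{560}$. For a
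determinantal process they are given by principal minors of a complex
$16\times16$ matrix. They then lie in the image of a polynomial map from
$\R^{512}$, which is a null set. So $M_t$ is not determinantal for almost
every small $t$.
\end{proof}

\subsection{A kernel that is not a function}
In Lemma \ref{l:cauchy} let $S_+=\{1+k/n\}_{k=1}^n$, $S_-=-S_+$, and
$A(x,y)=n^{-1}\mathbf 1_{y=-x}$. Only pairs with $y=-x$ occur. A pair of size
$d$ has weight $n^{-d}\det[1/(x_i+x_j)]$, and the determinant lies in
$(0,2^{-d}]$ by Hadamard's inequality.

As $n\to\infty$, these ensembles converge to a measure on the Thoma cone with
$\ga=0$ and $\be=\al$. Under it the nonzero coordinates $\al_1>\dots>\al_d$
lie in $[1,2]$ and have a density proportional to $\det[1/(\al_i+\al_j)]$.
By Corollary \ref{c:stab}(ii) the limit has property FS. We have
$\de\le4d$, and the probability of a given $d$ is at most $2^{-d}/d!$. So
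$\de$ has all exponential moments, and the measure is Giambelli compatible.

Here $\rho_1$ has no atoms, while $\rho_2$ charges the line $y=-x$. So
\eqref{ac} fails. On the Thoma cone, therefore, the measure-valued block of
the kernel in Theorem I cannot in general be replaced by a function.

\begin{thebibliography}{99}

\bibitem{ASW}
G.~Akemann, E.~Strahov, and T.~R.~W\"urfel, Averages of products and ratios
of characteristic polynomials in polynomial ensembles, arXiv:2003.08128.

\bibitem{As}
T.~Assiotis, Random entire functions from random polynomials with real
zeros, Adv. Math. 410 (2022), 108701; arXiv:2202.03362.

\bibitem{BC}
M.~Bertola and M.~Cafasso, Darboux transformations and random point
processes, arXiv:1401.4752.

\bibitem{BO1}
A.~Borodin and G.~Olshanski, Infinite random matrices and ergodic measures,
Commun. Math. Phys. 223 (2001), 87--123.

\bibitem{BO2}
A.~Borodin and G.~Olshanski, The Young bouquet and its boundary, Mosc. Math.
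J. 13 (2013), 193--232.

\bibitem{BOS}
A.~Borodin, G.~Olshanski, and E.~Strahov, Giambelli compatible point
processes, Adv. in Appl. Math. 37 (2006), 209--248; math-ph/0505021.

\bibitem{BS}
A.~Borodin and E.~Strahov, Averages of characteristic polynomials in random
matrix theory, Commun. Pure Appl. Math. 59 (2006), 161--253.

\bibitem{BL}
A.~I.~Bufetov and P.~Lazag, A determinantal point process governed by an
integrable projection kernel is Giambelli compatible, Ann. Sc. Norm. Super.
Pisa Cl. Sci. (5) 26 (2025), 525--559; arXiv:2111.05606.

\bibitem{CNN}
R.~Chhaibi, J.~Najnudel, and A.~Nikeghbali, The circular unitary ensemble
and the Riemann zeta function: the microscopic landscape and a new approach
to ratios, Invent. Math. 207 (2017), 23--113; arXiv:1410.1440.

\bibitem{DF}
P.~Desrosiers and P.~J.~Forrester, A note on biorthogonal ensembles,
J. Approx. Theory 152 (2008), 167--187.

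\bibitem{FS}
Y.~V.~Fyodorov and E.~Strahov, An exact formula for general spectral
correlation function of random Hermitian matrices, J. Phys. A 36 (2003),
3203--3213.

\bibitem{KZ}
M.~Kieburg and J.~Zhang, Derivative principles for invariant ensembles,
arXiv:2007.15259.

\bibitem{Ma}
I.~G.~Macdonald, Symmetric functions and Hall polynomials, 2nd edition,
Oxford University Press, 1995.

\bibitem{ORV}
G.~Olshanski, A.~Regev, and A.~Vershik, Frobenius--Schur functions. In:
Studies in Memory of Issai Schur, Progress in Mathematics 210, Birkh\"auser,
2003, pp. 251--300.

\bibitem{OV}
G.~Olshanski and A.~Vershik, Ergodic unitarily invariant measures on the
space of infinite Hermitian matrices, Amer. Math. Soc. Transl. Ser. 2, 175
(1996), 137--175.

\bibitem{ST}
J.~A.~Shohat and J.~D.~Tamarkin, The problem of moments, American
Mathematical Society, 1943.

\end{thebibliography}
\end{document}
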